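\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
{\Large\bf Stationary Charged Scalar Clouds and the Exact}\\[2mm]
{\Large\bf Instability Threshold of Black Holes in String Theory}\\[1cm]
ABSTRACT
\end{center}

Stationary charged scalar clouds around Kerr-Sen black holes are known from a near-extremal approximation and from numerical work. We classify them, without approximation, on every subextremal background. Clouds with charge $q$ and azimuthal index $m$ exist if and only if $|qQ|<|m|a/r_+$. There is then exactly one cloud mass for each multipole and node number, and we enclose it between explicit bounds. For a field heavier than the critical frequency, we prove that the number of exponentially growing modes equals the number of clouds of larger mass. For a lighter field that is attracted at large distance, we construct infinitely many growing modes. Consequently, every rotating subextremal Kerr-Sen black hole is unstable to a scalar field of any positive mass and any charge. In the Kerr limit we obtain the full set of unstable masses for each $m$, which proves a conjecture of Shlapentokh-Rothman.

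\begin{description}
\item[Keywords:] scalar cloud, superradiant instability, black hole, string theory
\end{description}

\section{Introduction}
\label{sec:intro}

The low energy limit of heterotic string theory has a rotating black hole solution labeled by its mass $M$, charge $Q$, and angular momentum $Ma$ \cite{Sen}. This Kerr-Sen solution plays the role that the Kerr-Newman solution plays in Einstein-Maxwell theory. Hod found that rapidly rotating Kerr and Kerr-Newman black holes can bind a massive scalar field that oscillates at the critical frequency $\omega_c$ of superradiance \cite{Hod12,Hod14}. Such bound states are called stationary scalar clouds, and they are the linear limit of hairy black holes \cite{HR}.

Bernard obtained Kerr-Sen clouds by matching approximate solutions, assuming a near-extremal black hole and a weakly bound field \cite{Bernard16}. Huang, Liu, Zhai, and Li followed them numerically away from extremality and found that the existence lines end at $qQ=\pm ma/r_+$ \cite{Huang17}. Their explanation of the endpoints assumes that binding requires an attractive $1/r$ tail in the effective potential, which is not true in general \cite{Chen}. Growing modes on this background have been found in approximate regimes \cite{Siahaan,Bernard17}.

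More is known for Kerr. Shlapentokh-Rothman constructed a cloud for each pair $(l,m)$ with $m\neq0$ and perturbed it into a growing mode \cite{SR}. This gives intervals of unstable field masses $\mu$, of unknown length, which accumulate at $|\omega_c|$. He conjectured that a whole interval $(|\omega_c|,|\omega_c|+\epsilon)$ is unstable. Upper bounds on the unstable masses were given by Beyer \cite{Beyer} and Hod \cite{Hod16}. Chen recently determined which ratios $\mu^2/\omega_c^2\ge2$ are attained by a cloud at some spin \cite{Chen}. The identification of the heaviest cloud with the stability threshold is supported by numerical work on Kerr \cite{RRB} and Kerr-Newman \cite{Huang18}. The instability of light fields is known from formal approximations \cite{Detweiler,ZE,FN} and from numerical work \cite{Dolan}.

In this paper we prove the following for every subextremal Kerr-Sen black hole, with signs chosen so that $\omega_c\ge0$.
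\begin{enumerate}
\item Clouds exist exactly when $|qQ|<|m|a/r_+$. There is one mass $\mu_{nl}$ for each $l\ge|m|$ and node number $n\ge0$, and it obeys explicit bounds (Theorem~\ref{th:clouds}).
\item For $\mu>\omega_c$, the number of growing modes is the number of pairs $(n,l)$ with $\mu_{nl}>\mu$ (Theorem~\ref{th:count}).
\item For $0<\mu\le\omega_c$ and $M\mu>qQ$, there are infinitely many growing modes (Theorem~\ref{th:light}).
\end{enumerate}
The first statement removes both assumptions of Ref.~\cite{Bernard16}. To our knowledge, the other two have not been proved before, even for Kerr.

Sections~\ref{sec:geometry} and \ref{sec:separation} set up the geometry and the mode problem. Section~\ref{sec:clouds} classifies the clouds, and Sec.~\ref{sec:count} counts the growing modes of heavy fields. Light fields are treated in the far region in Sec.~\ref{sec:far} and in the near region in Sec.~\ref{sec:near}, and the solutions are matched in Sec.~\ref{sec:matching}. Section~\ref{sec:limits} discusses the static and neutral limits, and Sec.~\ref{sec:summary} concludes. We use Planck units.

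\section{Kerr-Sen Geometry}
\label{sec:geometry}

The Einstein-frame metric and the gauge potential are \cite{Sen,Huang17}
\begin{align}
ds^2&=-\frac{\Delta}{\rho^2}\left(dt-a\sin^2\theta\,d\phi\right)^2+\rho^2\left(\frac{dr^2}{\Delta}+d\theta^2\right)+\frac{\sin^2\theta}{\rho^2}\left(\Sigma\,d\phi-a\,dt\right)^2,\\
A&=-\frac{Qr}{\rho^2}\left(dt-a\sin^2\theta\,d\phi\right),
\end{align}
where $b=Q^2/2M$ and
\be
\Sigma=r^2+2br+a^2,\qquad \rho^2=\Sigma-a^2\sin^2\theta,\qquad \Delta=\Sigma-2Mr .
\ee
The horizons are the zeros $r_\pm=M-b\pm\sqrt{(M-b)^2-a^2}$ of $\Delta$. We assume throughout that the black hole is subextremal, $0\le a<M-b$, so that $a<r_+$. We write
\be
\delta=r_+-r_->0,\qquad y=r-r_+,\qquad \eta=\frac{y}{y+\delta}.
\ee
Then $\Delta=y(y+\delta)$, and $0<\eta<1$ in the exterior. The horizon has angular velocity $\Omega_H=a/2Mr_+$ and electrostatic potential $\Phi_H=Q/2M$.

\section{Separation of Variables}
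\label{sec:separation}

A test field of mass $\mu>0$ and charge $q$ obeys $(\nabla^\nu-iqA^\nu)(\nabla_\nu-iqA_\nu)\Phi=\mu^2\Phi$. Put $\Phi=e^{i(m\phi-\omega t)}R(r)S(\theta)$ and $\kappa^2=\mu^2-\omega^2$. The separated equations are \cite{Bernard16,Huang17}
\be\label{ang}
\mathcal A S\equiv-\frac{1}{\sin\theta}\frac{d}{d\theta}\left(\sin\theta\frac{dS}{d\theta}\right)+\left(\frac{m^2}{\sin^2\theta}-a^2\kappa^2\sin^2\theta\right)S=\lambda S,
\ee
with $S$ regular at the poles, and
\be\label{rad}
(\Delta R')'+UR=0,\qquad U=\frac{G_\omega^2}{\Delta}-\mu^2\Sigma+2am\omega-\lambda,\qquad G_\omega=\omega\Sigma-qQr-am .
\ee
With $w=2M\omega-qQ$ we have $G_\omega=\omega\Delta+wr-am$, and therefore
\be\label{U}
U=-\kappa^2\Delta+2\gamma r+\frac{(wr-am)^2}{\Delta}-\lambda,\qquad \gamma\equiv\omega w-M\mu^2 .
\ee

We fix $m$ and define
\be
p=\frac{ma}{r_+},\qquad \omega_c=m\Omega_H+q\Phi_H=\frac{p+qQ}{2M},\qquad \alpha=\omega_c(p-M\omega_c)=\frac{p^2-q^2Q^2}{4M}.
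\ee
Note that $p^2\le m^2$. Complex conjugation maps $(\omega,m,q)$ to $(-\bar\omega,-m,-q)$, so \emph{we assume $\omega_c\ge0$} without loss of generality.

For real $\kappa^2$ the operator $\mathcal A$ is self-adjoint, with simple eigenvalues $\lambda_l$, $l\ge|m|$, that increase with $l$. First-order perturbation theory gives
\be\label{lam}
\lambda_l\big|_{\kappa=0}=l(l+1),\qquad -a^2\le\frac{d\lambda_l}{d\kappa^2}\le0 .
\ee
For complex $\kappa^2$, $\mathcal A$ differs from the spherical operator by a perturbation of norm at most $a^2|\kappa^2|$. Its spectrum lies within that distance of the numbers $l(l+1)$. The spectral projection for any contour that avoids the spectrum is analytic in $\kappa^2$ and has locally constant rank \cite{Kato}.

The ingoing and the decaying solutions of Eq.~(\ref{rad}) are defined by
\begin{align}
R_H&=y^{-i\xi}\left[1+O(y)\right]\quad(r\to r_+),\qquad \xi=\frac{2Mr_+(\omega-\omega_c)}{\delta},\label{RH}\\
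R_\infty&\sim r^{-1+\gamma/\kappa}e^{-\kappa r}\quad(r\to\infty),\qquad \Re\kappa>0 .
\end{align}
They are analytic in $(\omega,\mu,\lambda)$ as long as $\Im\xi>-1/2$ and $\Re\kappa>0$ \cite{Olver}. So is their Wronskian
\be
W(\omega,\mu,\lambda)=\Delta\left(R_HR_\infty'-R_H'R_\infty\right).
\ee
A \emph{mode} is a zero of $W$ at which $\lambda$ is an eigenvalue of $\mathcal A$. It is a \emph{cloud} if $\omega$ is real and $\omega^2<\mu^2$. It is \emph{growing} if $\Im\omega>0$.

For any solution of Eq.~(\ref{rad}), write $\Delta\bar RR'=J_1+iJ_2$ with $J_1,J_2$ real. Then
\be\label{J}
J_1'=\Delta|R'|^2-(\Re U)|R|^2,\qquad J_2'=-(\Im U)|R|^2 .
\ee
For real $\omega$ the flux $J_2$ is constant, and Eq.~(\ref{RH}) gives
\be\label{flux}
J_2[R_H]=2Mr_+(\omega_c-\omega).
\ee
A decaying solution has no flux, so every cloud has $\omega=\omega_c$.

\section{Stationary Bound States of Charged Massive Scalar Fields}
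\label{sec:clouds}

At $\omega=\omega_c$ we have $wr-am=py$ and $\gamma=\alpha-M\kappa^2$. Equation~(\ref{U}) becomes $U=-V$, where
\be\label{V}
V=\kappa^2\Delta-2\gamma r+\lambda_l-p^2\eta=\kappa^2\Sigma-2\alpha r+\lambda_l-p^2\eta .
\ee
The field charge now appears only through $\alpha$. As in the Kerr analyses \cite{SR,Chen}, we study the quadratic form
\be
E_{l,\kappa}[R]=\int_{r_+}^\infty\left(\Delta|R'|^2+V|R|^2\right)dr .
\ee
For $\kappa>0$, $V$ tends to $+\infty$ at infinity. We use the following facts from Sturm-Liouville theory \cite{Zettl}. The Friedrichs realization of $-\partial_r\Delta\partial_r+V$ in $L^2(dr)$ selects the regular solution at $r_+$ and excludes the logarithmic one. Its spectrum consists of simple eigenvalues $\epsilon_0<\epsilon_1<\dots$ tending to infinity, and the $n$th eigenfunction has $n$ nodes. By the min-max principle, $\epsilon_n<0$ exactly when $E_{l,\kappa}$ is negative definite on an $(n+1)$-dimensional space of smooth functions with compact support in $(r_+,\infty)$.

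A cloud with $n$ nodes is thus a solution of $\epsilon_n(l,\kappa)=0$. Equation~(\ref{lam}) implies
\be\label{Vlow}
V\ge\kappa^2r(r+2b)-2\alpha r+l(l+1)-p^2,\qquad \frac{\partial V}{\partial\kappa^2}\ge r(r+2b)>0 .
\ee
Since $l(l+1)\ge p^2$, all the $\epsilon_n$ are positive when $\kappa^2(r_++2b)\ge2\alpha$. In particular, there is no cloud if $\alpha\le0$.

Now let $\alpha>0$. Each $\epsilon_n$ is continuous and, by Eq.~(\ref{Vlow}), strictly increasing in $\kappa$. It therefore has at most one zero. To find that zero we compare $E_{l,\kappa}$ with the Coulomb form
\be
C_\beta[u]=\int_0^\infty\left[|u'|^2+\left(\kappa^2-\frac{2\gamma}{y}+\frac{\beta^2-\frac14}{y^2}\right)|u|^2\right]dy,\qquad\beta\ge0 .
\ee
This form is positive for $\gamma\le0$, and for $\gamma>0$ its bound-state levels are $\kappa^2-\gamma^2/(n+\frac12+\beta)^2$. It is therefore negative definite on an $(n+1)$-dimensional space exactly when $\gamma/\kappa>n+\frac12+\beta$. Since $\gamma=\alpha-M\kappa^2$, this condition reads
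\be\label{K}
\kappa<K\left(n+\tfrac12+\beta\right),\qquad K(N)\equiv\frac{\sqrt{N^2+p^2-q^2Q^2}-N}{2M}.
\ee

For the first comparison, put $u=\sqrt\Delta\,R$. The potential for $u$ is $V/\Delta-\delta^2/4\Delta^2$. Using $r/\Delta=1/y+r_-/\Delta$ and $y^2/\Delta=\eta$, we find that $E_{l,\kappa}[R]$ equals $C_\beta[u]$ with $\beta^2$ replaced by the function
\be
\left(\lambda_l+\tfrac12-2\gamma r_-\right)\eta-\left(p^2+\tfrac14\right)\eta^2 .
\ee
When $\gamma\ge0$, this function is at most
\be\label{bplus}
\beta_+^2\equiv\max_{0\le\eta\le1}\left[\left(l(l+1)+\tfrac12\right)\eta-\left(p^2+\tfrac14\right)\eta^2\right]\le\left(l+\tfrac12\right)^2 .
\ee
If $\kappa<K(n+\frac12+\beta_+)$, then $\gamma>0$ and $E_{l,\kappa}[R]\le C_{\beta_+}[u]$, so $\epsilon_n<0$. Since $\epsilon_n>0$ for large $\kappa$, there is exactly one zero $\kappa_{nl}$, and $\kappa_{nl}\ge K(n+\frac12+\beta_+)$.

For the second comparison, we use $\Delta\ge y^2$, $\eta<1$, and $2Mr_+\ge a^2$ to obtain
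\be\label{bminus}
V\ge\kappa^2y^2-2\gamma y+\beta_-^2-\tfrac14,\qquad \beta_-^2\equiv\left(l+\tfrac12\right)^2-p^2-2\alpha r_+ .
\ee
Suppose that $\beta_-^2\ge0$. Since $\int y^2|R'|^2dy=\int|(yR)'|^2dy$ for compactly supported $R$, we have $E_{l,\kappa}[R]\ge C_{\beta_-}[yR]$. Every $\kappa<\kappa_{nl}$ has $\epsilon_n<0$ and hence satisfies Eq.~(\ref{K}) with $\beta=\beta_-$. Thus $\kappa_{nl}\le K(n+\frac12+\beta_-)$.

Finally, $\epsilon_n$ increases strictly with $n$, $l$, and $|qQ|$. At fixed $\kappa>0$ it tends to infinity as $n+l\to\infty$. We have proved the following.

\begin{theorem}\label{th:clouds}
A subextremal Kerr-Sen black hole supports a cloud with charge $q$ and azimuthal index $m$ if and only if
\be\label{cond}
|qQ|<\frac{|m|a}{r_+}.
\ee
In that case, for each $l\ge|m|$ and $n\ge0$, there is exactly one mass $\mu_{nl}=(\omega_c^2+\kappa_{nl}^2)^{1/2}$ that admits a cloud with $n$ radial nodes, and this cloud is unique up to normalization. The number $\kappa_{nl}>0$ is even in $q$, decreases strictly with $n$, $l$, and $|qQ|$, and tends to zero as $n+l\to\infty$. It satisfies $\kappa_{nl}^2<2\alpha/(r_++2b)$ and
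\be\label{encl}
K\left(n+\tfrac12+\beta_+\right)\le\kappa_{nl}\le K\left(n+\tfrac12+\beta_-\right),
\ee
where the last inequality requires $\beta_-^2\ge0$.
\end{theorem}

The bound on $\kappa_{nl}^2$ shows that every existence line ends at $qQ=\pm p$ with $\mu=\omega_c$, as observed in Ref.~\cite{Huang17}. If $l(l+1)\ge2p^2$, then $\beta_+^2=(l+\frac12)^2-p^2=\beta_-^2+2\alpha r_+$. In that case the ratio of the two sides of Eq.~(\ref{encl}) tends to one as $\alpha\to0$, $n\to\infty$, or $l\to\infty$.

To leading order in $\delta$, the resonance formula of Ref.~\cite{Bernard16} is $\kappa=\alpha/(n+\frac12+\beta_-)$. Since $K(N)<\alpha/N$, this expression is a strict upper bound at every spin for which $\beta_-$ is real.

\section{Growing Modes of Heavy Scalar Fields}
\label{sec:count}

We now take $\mu>\omega_c$ and write $\kappa_c^2=\mu^2-\omega_c^2$. We first confine the growing modes to a bounded set. We then follow them as $\mu$ varies.

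\subsection{Location of the growing modes}

The argument combines the energy in the corotating frame, used for Kerr in Ref.~\cite{Beyer}, with the device behind Howard's semicircle theorem \cite{Howard}. Let $\psi=RS$ be a growing mode, with $\int|S|^2\sin\theta\,d\theta=1$. For complex numbers $u,v$ define
\begin{align}
P(u,v)&=\iint\left(\Delta|\partial_r\psi|^2+|\partial_\theta\psi|^2+\mathcal V(u,v)|\psi|^2\right)\sin\theta\,d\theta\,dr,\\
\mathcal V(u,v)&=\mu^2\rho^2+\left(\frac{m}{\sin\theta}-au\sin\theta\right)\left(\frac{m}{\sin\theta}-av\sin\theta\right)-\frac{G_uG_v}{\Delta}.
\end{align}
Near the horizon $|R|\sim y^{\Im\xi}$ with $\Im\xi>0$. The integrals therefore converge, and integration by parts produces no boundary terms. Equations~(\ref{ang}) and (\ref{rad}) then give $P(\omega,\omega)=0$.

We can write $P(u,v)=P_0+P_1(u+v)-P_2uv$ with real coefficients. Here $P_2>0$, because $\Sigma^2/\Delta>a^2$. The real quadratic $P(u,u)$ has the roots $\omega$ and $\bar\omega$, so $P_1=P_2\Re\omega$ and $P_0=-P_2|\omega|^2$. Hence
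\be\label{P}
P(\omega_c,\omega_c)=-P_2|\omega-\omega_c|^2<0,\qquad P(\omega_c,-\omega_c)=P_2\left(\omega_c^2-|\omega|^2\right).
\ee
On the other hand, $G_{\omega_c}=\omega_c\Delta+py$ and $G_{-\omega_c}=-\omega_c\Delta+py-4M\omega_cr$. These give
\begin{align}
\mathcal V(\omega_c,\omega_c)&=\kappa_c^2\rho^2-2\alpha r+\frac{m^2}{\sin^2\theta}-p^2\eta,\label{Vcc}\\
\mathcal V(\omega_c,-\omega_c)&=(\mu^2+\omega_c^2)\rho^2+2M\omega_c^2r+\frac{4Mp\,\omega_cr}{r-r_-}+\frac{m^2}{\sin^2\theta}-p^2\eta .\label{Vcm}
\end{align}
If $\alpha\le0$, then (\ref{Vcc}) is nonnegative, in contradiction with Eq.~(\ref{P}). There is then no growing mode, and this remains true at $\mu=\omega_c$.

For the rest of this section let $\alpha>0$, which implies $p>0$ and $\omega_c>0$. We draw three conclusions.

(a) The Rayleigh quotient of $S$ for the angular operator at $\kappa=\kappa_c$ is at least $\lambda_{|m|}$. Thus $P(\omega_c,\omega_c)\ge E_{|m|,\kappa_c}[R]$, and the right side is nonnegative when $\mu\ge\mu_{0|m|}$. There is no growing mode for these masses.

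(b) Expression (\ref{Vcm}) is positive. By Eq.~(\ref{P}), every growing mode has $|\omega|<\omega_c$.

(c) Since $\kappa_c^2\rho^2-2\alpha r\ge-\alpha^2/\kappa_c^2$, the inequality $P(\omega_c,\omega_c)\le0$ gives
\[
\int\left(|S'|^2+\frac{m^2}{\sin^2\theta}|S|^2\right)\sin\theta\,d\theta\le p^2+\frac{\alpha^2}{\kappa_c^2}.
\]
Together with Eq.~(\ref{ang}) and (b), this yields
\be\label{lambound}
|\lambda|\le p^2+\frac{\alpha^2}{\kappa_c^2}+2a^2\mu^2 .
\ee
Clouds have $P(\omega_c,\omega_c)=0$ and obey the same bound.

\subsection{Crossing of the real axis}

We next perturb a cloud, as was done for Kerr in Ref.~\cite{SR}. Near $(\omega_c,\mu_{nl})$ the eigenvalue $\lambda_l$ is analytic, and we put $W_l(\omega,\mu)=W(\omega,\mu,\lambda_l)$. At the cloud, $R=R_H$ is real and $R(r_+)=1$. We rescale $R_\infty$ by a constant so that it equals $R$ there.

Let a dot denote $\partial/\partial\omega$ or $\partial/\partial\mu^2$ at the cloud. Both $\dot R_H$ and $\dot R_\infty$ satisfy
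\be
\left[\Delta\left(R\dot R'-R'\dot R\right)\right]'=-\dot UR^2 .
\ee
The function $\dot U$ is real, and it is bounded at the horizon because $G_{\omega_c}(r_+)=0$. For $\dot R_\infty$ the bracket vanishes at infinity. For $\dot R_H$ it tends to $-i\delta\dot\xi$ at the horizon, by Eq.~(\ref{RH}). The first bracket minus the second is $\dot W_l$, so
\be
\dot W_l=\int_{r_+}^\infty\dot UR^2\,dr+i\delta\dot\xi .
\ee
By Eq.~(\ref{lam}), $\partial U/\partial\mu^2\le-\Sigma+a^2<0$. Therefore $\partial W_l/\partial\mu^2=-B_1$ and $\partial W_l/\partial\omega=B_2+2iMr_+$, with $B_1>0$ and $B_2$ real. The zero of $W_l$ in $\omega$ is simple, and it moves according to
\be\label{cross}
\Im\frac{d\omega}{d\mu^2}=-\frac{2Mr_+B_1}{B_2^2+4M^2r_+^2}<0 .
\ee

\subsection{Number of growing modes}

For complex $\omega$ the angular eigenvalues may collide, so we treat them together. Fix an interval $\mu_1\le\mu\le\mu_2$ with $\mu_1>\omega_c$ and $\mu_2>\mu_{0|m|}$. Choose $\omega_1$ between $\omega_c$ and $\mu_1$, and let
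\[
\mathcal D=\{\omega:\ |\omega|\le\omega_1,\ \Im\omega\ge0\}.
\]
Take an integer $l_*>2a^2\mu_2^2$ such that $l_*^2$ exceeds the bound (\ref{lambound}) on the whole interval. The circle $|\lambda|=l_*^2$ is at distance at least $l_*$ from every $l(l+1)$, so it never meets the spectrum of $\mathcal A$. Define
\be
F(\omega,\mu)=\prod_{|\lambda_j|<l_*^2}W(\omega,\mu,\lambda_j),
\ee
where the eigenvalues $\lambda_j$ of $\mathcal A$ are repeated according to their algebraic multiplicity. This is the determinant of $W(\omega,\mu,\mathcal A)$ on the range of an analytic projection of finite rank. It is therefore analytic near $\mathcal D\times[\mu_1,\mu_2]$.

By (b) and (c), the zeros of $F$ in the interior of $\mathcal D$ are exactly the frequencies of the growing modes. We count each with its order as a zero of $F$. This order does not depend on $l_*$, since any further factors do not vanish.

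By (b), $F$ has no nonreal zero on the boundary of $\mathcal D$. By Eq.~(\ref{flux}), it has a real zero only when $\omega=\omega_c$ and $\mu$ is a cloud mass. There are finitely many cloud masses in $[\mu_1,\mu_2]$, and the argument principle shows that the count is constant between them.

Near $\omega_c$ and a cloud mass $\mu_0$, $F$ is a nonvanishing function times the product of the $W_l$ over the pairs $(n,l)$ with $\mu_{nl}=\mu_0$. Each $l$ occurs at most once. The number of zeros in the union of $\mathcal D$ and a small disk about $\omega_c$ is constant for $\mu$ near $\mu_0$. By Eq.~(\ref{cross}), the zero of each of these $W_l$ has $\Im\omega>0$ exactly when $\mu<\mu_0$. The count thus rises by one for each cloud as $\mu$ falls below $\mu_0$. It is zero at $\mu_2$ by (a). This proves the following.

\begin{theorem}\label{th:count}
Let $\mu>\omega_c\ge0$. If condition (\ref{cond}) fails, there is no growing mode with azimuthal index $m$. If it holds, the number of such modes, counted with multiplicity, is
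\be
\#\left\{(n,l):\ n\ge0,\ l\ge|m|,\ \mu_{nl}>\mu\right\},
\ee
and all of them have $|\omega|<\omega_c$.
\end{theorem}

\section{Far-Region Analysis}
\label{sec:far}

The count in Theorem~\ref{th:count} diverges as $\mu$ decreases to $\omega_c$, and lighter fields need a different argument. In this section and the next two we assume
\be\label{light}
0<\mu\le\omega_c,\qquad \gamma_0\equiv\mu(M\mu-qQ)>0 .
\ee
We fix the black hole, $\mu$, $q$, $m$, and an integer $n\ge0$, and we let $L=l(l+1)$ be large. The modes will lie at the bottom of the distant Coulomb well, where the harmonic approximation applies. We parametrize frequencies near $\mu$ by
\be\label{zeta}
\kappa^2=\frac{\gamma_0^2}{L}\left(1-\frac{\zeta}{\sqrt L}\right),\qquad |\zeta-(2n+1)|\le1 ,
\ee
so that
\be\label{omega}
\mu-\Re\omega=\frac{\gamma_0^2}{2\mu L}+O(L^{-3/2}),\qquad \Im\omega=O(L^{-3/2}).
\ee
All estimates below are uniform in $\zeta$, and all constants are independent of $l$.

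Let $\mathcal B$ be a fixed disk about $\omega=\mu$ on which $a^2|\kappa^2|<\frac12$ and $|\Im\xi|<\frac14$. On $\mathcal B$ the eigenvalue $\lambda_l$ is simple and analytic, it is real for real $\omega$, and $|\lambda_l-L|<\frac12$. Cauchy's estimate gives $\Im\lambda_l=O(|\Im\omega|)$ for the frequencies (\ref{zeta}). We take $\lambda=\lambda_l$.

Introduce the variables $X$ and $s$ by
\be
X=\frac{\gamma_0r}{L}=1+L^{-1/4}s .
\ee
Since $\gamma=\gamma_0+O(1/L)$, Eq.~(\ref{U}) gives, for $r\ge2r_+$,
\begin{align}
\frac U\Delta&=-\kappa^2+\frac{2\gamma_0}{r}-\frac{L}{r^2}+O\left(\frac{1}{Lr}+\frac1{r^2}+\frac{L}{r^3}\right)\nonumber\\
&=\frac{\gamma_0^2}{L}\left[\frac{\zeta}{\sqrt L}-\left(1-\frac1X\right)^2+O\left(\frac{X^{-1}+X^{-3}}{L}\right)\right].\label{Ufar}
\end{align}
On bounded intervals of $s$, the radial equation therefore reads
\be\label{osc}
R_{ss}+O(L^{-1/4})R_s+\left[\zeta-s^2+O(L^{-1/4})\right]R=0 .
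\ee

We also need the sign of $\Re U$ outside the well. Put $s_0=\sqrt{2n+3}$. For $X\ge\frac12$ and $|s|\ge s_0$, the square in Eq.~(\ref{Ufar}) is at least $(s_0^2-o(1))/\sqrt L$, while $\Re\zeta\le s_0^2-1$ and the error term is $O(1/L)$. For $X\le\frac12$, the square is at least $1/4X^2$ and the error term is $O(1/rX^2)$. There is thus a fixed radius $r_1$ such that, for large $l$,
\be\label{signfar}
\Re U<0\qquad\text{for } r\ge r_1,\ |s|\ge s_0 .
\ee

For the imaginary part, Eq.~(\ref{rad}) gives, uniformly for $r>r_+$,
\be\label{Z}
\Im U=Z\,\Im\omega,\qquad Z=\frac{2\Sigma\,\Re G_\omega}{\Delta}+O(1).
\ee
At large $r$, $Z$ grows like $2r^2\Re\omega$. We enlarge $r_1$ so that $Z\ge1$ for $r\ge r_1$.

\section{Near-Region Analysis}
\label{sec:near}

For $r_+<r\le r_1$ and $\omega\in\mathcal B$, Eq.~(\ref{U}) gives
\be\label{Unear}
U=\frac{\delta\,\xi^2}{y}-L+O(1).
\ee
The remainder is also analytic and uniformly bounded for complex $|y|\le\delta/2$. In terms of $z=Ly/\delta$, the radial equation is
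\be
\frac{d}{dz}\left[z\left(1+\frac zL\right)\frac{dR}{dz}\right]+\left[\frac{\xi^2}{z}-1+O(L^{-1})\right]R=0 .
\ee
We now normalize the ingoing solution as $R_H=z^{-i\xi}[1+O(z)]$, which does not affect Eq.~(\ref{flux}). As $l\to\infty$, the coefficients converge uniformly on disks in $z$, and so does the Frobenius series. Hence
\be\label{Bessel}
R_H\longrightarrow\Gamma(1-2i\xi)\,I_{-2i\xi}\left(2\sqrt z\right)
\ee
at each fixed $z>0$, together with its $z$ derivative and uniformly for $\omega\in\mathcal B$.

The modified Bessel function satisfies $I_\nu'(x)/I_\nu(x)\to1$ as $x\to+\infty$. Let $\xi_0$ be the value of $\xi$ at $\omega=\mu$. We can then fix $z_0>2\xi_0^2+1$ at which the modulus of the limit (\ref{Bessel}), with $\xi=\xi_0$, has a positive derivative. Put $r_0=r_++\delta z_0/L$. For large $l$ and the frequencies (\ref{zeta}), Eqs.~(\ref{Bessel}) and (\ref{Unear}) give
\be\label{signnear}
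J_1[R_H](r_0)>0,\qquad \Re U<0\quad\text{for } r_0\le r\le r_1 .
\ee

The flux at $r_0$ is $J_2=\delta z_0(1+z_0/L)\Im(\bar R_H\,dR_H/dz)$. At $z_0$, both $R_H$ and $dR_H/dz$ are analytic and uniformly bounded on $\mathcal B$. The flux is therefore a Lipschitz function of $\omega$ near $\mu$, uniformly in $l$. Comparing it with its exact value (\ref{flux}) at the real frequency $\Re\omega$, we obtain
\be\label{fluxpos}
J_2[R_H](r_0)=2Mr_+(\omega_c-\Re\omega)+O(|\Im\omega|)>0 .
\ee
The inequality holds for large $l$ by Eq.~(\ref{omega}) and $\mu\le\omega_c$.

\section{Matching-Region Analysis}
\label{sec:matching}

By Eq.~(\ref{J}), $J_1=\frac12\Delta(|R|^2)'$ increases wherever $\Re U<0$. Equations~(\ref{signnear}) and (\ref{signfar}) thus show that $|R_H|$ increases from $r=r_0$ up to $s=-s_0$. Since $J_1[R_\infty]$ vanishes at infinity, $|R_\infty|$ decreases for $s\ge s_0$. In particular, the functions
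\be
v_-(s)=\frac{R_H}{R_H|_{s=-s_0}},\qquad v_+(s)=\frac{R_\infty}{R_\infty|_{s=s_0}}
\ee
are well defined and analytic in $\zeta$.

On any fixed interval to the left of $-s_0$, we have $|v_-|\le1$ for large $l$. Equation~(\ref{osc}) then bounds $v_-$ and its first two derivatives on every bounded interval. Any sequence with $l\to\infty$ and convergent $\zeta$ therefore has a subsequence along which $v_-$ converges, locally in $C^1$, to a solution of
\be
v_{ss}+(\zeta-s^2)v=0 .
\ee
The limit equals one at $-s_0$ and is bounded as $s\to-\infty$. These properties determine it uniquely as a multiple of the parabolic cylinder function $D_{(\zeta-1)/2}(-\sqrt2\,s)$. It follows that $v_-$ converges to this function uniformly in $\zeta$. In the same way, $v_+$ converges to a multiple of $D_{(\zeta-1)/2}(\sqrt2\,s)$.

The Wronskian of the two limits is a nonvanishing factor times $1/\Gamma(\frac{1-\zeta}{2})$ \cite{Olver}. Its only zero in the disk (\ref{zeta}) is a simple zero at $\zeta=2n+1$. By Hurwitz's theorem, for large $l$ the Wronskian of $v_-$ and $v_+$ has a zero $\zeta_l$, and $\zeta_l\to2n+1$. This zero is an exact mode, with $R=R_H\propto R_\infty$.

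It remains to find the sign of $\Im\omega$, which the approximation does not resolve. We integrate the second identity in Eq.~(\ref{J}) and use Eqs.~(\ref{Z}) and (\ref{fluxpos}):
\be\label{balance}
\Im\omega\int_{r_0}^\infty Z|R|^2\,dr=J_2(r_0)>0 .
\ee
We know that $Z=O(1/y)$ on $[r_0,r_1]$, that $Z\ge1$ beyond $r_1$, and that $|R|$ increases on $[r_0,L/2\gamma_0]$. Hence
\be
\int_{r_0}^\infty Z|R|^2\,dr\ge|R(r_1)|^2\left[\frac{L}{2\gamma_0}-r_1-O(\ln L)\right]>0
\ee
for large $l$. Equation~(\ref{balance}) now gives $\Im\omega>0$. Inserting $\zeta_l$ in Eq.~(\ref{zeta}), we obtain the following.

\begin{theorem}\label{th:light}
Let $0<\mu\le\omega_c$ and $M\mu>qQ$. For each $n\ge0$ and all sufficiently large $l$, there is a growing mode with azimuthal index $m$ and frequency
\be
\omega=\mu\left[1-\frac{(M\mu-qQ)^2}{2(n+l+1)^2}\right]+o(l^{-3}).
\ee
\end{theorem}

This is the hydrogenic spectrum found at weak coupling in Refs.~\cite{Detweiler,FN}. Here neither $M\mu$ nor $qQ$ needs to be small.

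We can now combine the three theorems. Suppose that $M\mu>qQ$. If condition (\ref{cond}) holds, Theorems~\ref{th:count} and \ref{th:light} together cover all such masses. If it fails, then either $\omega_c=0$ or $p\le qQ$. In both cases $\mu>\omega_c$, and Theorem~\ref{th:count} excludes growing modes. This gives part (i) below. For part (ii), we use complex conjugation to arrange $qQ\le0$. If $a>0$, Eq.~(\ref{light}) then holds for all large positive $m$.

\begin{corollary}
(i) Let $\omega_c\ge0$, $\mu>0$, and $M\mu>qQ$. A growing mode with azimuthal index $m$ exists if and only if $|qQ|<|m|a/r_+$ and $\mu<\mu_{0|m|}$.

(ii) On every subextremal Kerr-Sen black hole with $a\neq0$, a scalar field of any mass $\mu>0$ and any charge $q$ has infinitely many growing modes.
\end{corollary}

\section{Scalar Clouds in GMGHS and Kerr Spacetimes}
\label{sec:limits}

For $a=0$, the background is the static black hole of Gibbons, Maeda, Garfinkle, Horowitz, and Strominger (GMGHS) \cite{GM,GHS}. Here $p=0$, so condition (\ref{cond}) always fails. This black hole has no clouds, and it has no growing modes with $\mu\ge|qQ|/2M$. Reference~\cite{Bernard16} inferred the existence of clouds in this limit. Huang et al.\ pointed out that the Coulomb coefficient has the wrong sign for that inference \cite{Huang17}, and Theorem~\ref{th:clouds} confirms their conclusion.

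For $Q=0$ and $0<a<M$, the background is Kerr, and the condition $M\mu>qQ$ holds automatically. For each $m\neq0$, the positive masses that admit a growing mode are exactly
\be
0<\mu<\mu_{0|m|}.
\ee
By Eqs.~(\ref{bplus}) and (\ref{encl}),
\be
\mu_{0|m|}^2\ge m^2\Omega_H^2+\frac{1}{4M^2}\left[\sqrt{(|m|+1)^2+\frac{m^2a^2}{r_+^2}}-|m|-1\right]^2 .
\ee
This proves the conjecture of Ref.~\cite{SR} with an explicit interval above $|m|\Omega_H$, and it extends the interval down to zero mass. As an example, for $a=0.99M$ and $m=1$, Eq.~(\ref{encl}) evaluates to $1.027<\mu_{01}/\Omega_H<1.035$. The upper bound of Ref.~\cite{Hod16} is about $1.22$ at this spin.

\section{Summary and Discussion}
\label{sec:summary}

We have shown that the single inequality $|qQ|<|m|a/r_+$ decides whether a subextremal Kerr-Sen black hole supports scalar clouds. When it holds, there is one cloud for each multipole and node number. The near-extremal clouds of Ref.~\cite{Bernard16} and the numerical existence lines of Ref.~\cite{Huang17} belong to this family. Each cloud releases exactly one growing mode as the field mass is lowered through it, and no growing mode is lost while $\mu>\omega_c$. The instability persists for all lighter fields with $M\mu>qQ$.

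One region is not decided here. For fixed $m$, we have not excluded growing modes when both $\mu<\omega_c$ and $M\mu\le qQ$. This region contains no clouds, and it is empty when $qQ\le0$. We expect it to be stable, because the long-range force there is not attractive. A proof would probably need a charged version of Whiting's theorem \cite{Whiting}; a related mode stability statement is taken as a hypothesis even in recent work on Reissner-Nordstr\"om black holes \cite{Gajic}. Our results also concern test fields only. It would be interesting to construct the hairy Kerr-Sen black holes that should branch off from these clouds, as has been done for Kerr \cite{HR,CSR}.

\begin{thebibliography}{99}
\bibitem{Sen} A. Sen, Phys. Rev. Lett. {\bf 69}, 1006 (1992).
\bibitem{Hod12} S. Hod, Phys. Rev. D {\bf 86}, 104026 (2012).
\bibitem{Hod14} S. Hod, Phys. Rev. D {\bf 90}, 024051 (2014).
\bibitem{HR} C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. {\bf 112}, 221101 (2014).
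\bibitem{Bernard16} C. Bernard, Phys. Rev. D {\bf 94}, 085007 (2016), arXiv:1608.05974.
\bibitem{Huang17} Y. Huang, D.-J. Liu, X.-H. Zhai, and X.-Z. Li, Class. Quant. Grav. {\bf 34}, 155002 (2017), arXiv:1706.04441.
\bibitem{Chen} W.-X. Chen, ``Distinct thresholds for exterior wells and synchronized scalar clouds on Kerr,'' arXiv:2612.12158.
\bibitem{Siahaan} H. M. Siahaan, Int. J. Mod. Phys. D {\bf 24}, 1550102 (2015).
\bibitem{Bernard17} C. Bernard, ``Analytical study of a Kerr-Sen black hole and a charged massive scalar field,'' arXiv:1711.05419.
\bibitem{SR} Y. Shlapentokh-Rothman, Commun. Math. Phys. {\bf 329}, 859 (2014). The conjecture is stated after Theorem 1.2 in arXiv:1302.3448.
\bibitem{Beyer} H. R. Beyer, J. Math. Phys. {\bf 52}, 102502 (2011).
\bibitem{Hod16} S. Hod, Phys. Lett. B {\bf 758}, 181 (2016).
\bibitem{RRB} M. Richartz, J. L. Rosa, and E. Berti, ``Bounds on the mass of superradiantly unstable scalar fields around Kerr black holes,'' arXiv:2405.01003.
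\bibitem{Huang18} Y. Huang, D.-J. Liu, X.-H. Zhai, and X.-Z. Li, ``On the instability for massive scalar fields in Kerr-Newman spacetime,'' arXiv:1807.06263.
\bibitem{Detweiler} S. Detweiler, Phys. Rev. D {\bf 22}, 2323 (1980).
\bibitem{ZE} T. J. M. Zouros and D. M. Eardley, Annals Phys. {\bf 118}, 139 (1979).
\bibitem{FN} H. Furuhashi and Y. Nambu, Prog. Theor. Phys. {\bf 112}, 983 (2004).
\bibitem{Dolan} S. R. Dolan, Phys. Rev. D {\bf 76}, 084001 (2007).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chaps. V and VII.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chaps. 5--7.
\bibitem{Zettl} A. Zettl, \emph{Sturm-Liouville Theory} (American Mathematical Society, Providence, 2005), Chap. 10.
\bibitem{Howard} L. N. Howard, J. Fluid Mech. {\bf 10}, 509 (1961).
\bibitem{GM} G. W. Gibbons and K. Maeda, Nucl. Phys. B {\bf 298}, 741 (1988).
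\bibitem{GHS} D. Garfinkle, G. T. Horowitz, and A. Strominger, Phys. Rev. D {\bf 43}, 3140 (1991).
\bibitem{Whiting} B. F. Whiting, J. Math. Phys. {\bf 30}, 1301 (1989).
\bibitem{Gajic} D. Gajic, ``Charged scalar fields on Reissner-Nordstr\"om spacetimes I: integrated energy estimates,'' arXiv:2603.28874.
\bibitem{CSR} O. Chodosh and Y. Shlapentokh-Rothman, Commun. Math. Phys. {\bf 356}, 1155 (2017).
\end{thebibliography}
\end{document}
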